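\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KM}{Int^{KM}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oA}{\overline{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A criterion for the Arazy-Cwikel property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_2\ne X_3$ be arbitrary interpolation spaces of a Banach couple $(X_0,X_1)$. We prove that the Arazy-Cwikel formula for classes of $K$-monotone spaces,
$\KM(X_2,X_3)=\KM(X_0,X_3)\cap\KM(X_2,X_1)$,
holds if and only if its right-hand side contains the Gagliardo completions of $X_2$ and $X_3$. The criterion extends to all quasi-Banach couples and all spaces $X_2\ne X_3$ satisfying the rank-one interpolation inequality, and neither of these two assumptions on $X_2,X_3$ can be omitted. If $X_2$ and $X_3$ are $K$-monotone, the inclusion $\supset$ needs no condition at all. Astashkin and Nilsson had obtained the formula for Lions-Peetre spaces of mutually closed couples. We also answer their question by showing that every $K$-monotone space of a quasi-Banach couple is a $K$-space.
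\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Cal} and Mityagin \cite{Mit} found all interpolation spaces of the couple $(L^1,L^\infty)$. In present-day language, these are its \textit{$K$-monotone} spaces: together with an element $x$, such a space contains each $y$ whose $K$-functional is majorized by that of $x$ (the definitions are given in Section \ref{Prel}). The same description applies to $(L^p,L^q)$, $1\le p<q\le\infty$ (see \cite{Sp}), and it led Arazy and Cwikel \cite{AC} to the formula
\begin{equation}\label{ACLp}
Int(L^p,L^q)=Int(L^1,L^q)\cap Int(L^p,L^\infty),
\end{equation}
in which $Int$ stands for the class of interpolation spaces of a couple. Bykov and Ovchinnikov \cite{BO} carried \eqref{ACLp} over to other scales of Banach spaces. Exponents smaller than one were treated in \cite{CSZ} for functions and in \cite{ACN} for sequences.

For a general couple the analogue of \eqref{ACLp} is false \cite{AC}. It is therefore natural to replace $Int$ by the class $\KM$ of uniformly $K$-monotone spaces, and to ask for which spaces $X_2,X_3$ lying between $X_0$ and $X_1$ one has
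\begin{equation}\label{AC}
\KM(X_2,X_3)=\KM(X_0,X_3)\cap\KM(X_2,X_1).
\end{equation}
The closest earlier result is due to Astashkin and Nilsson \cite[Theorem~4.1]{AN1}. They proved \eqref{AC} when $\oX=(X_0,X_1)$ is a mutually closed quasi-Banach couple, $X_2=\oX_{\theta,p}$ and $X_3=\oX_{\eta,q}$, with $0<\theta<\eta<1$ and $0<p,q\le\infty$. A version for $K$-spaces of Banach couples had been announced by Cwikel and Nilsson in 1984 (see \cite[p.~672]{BK}). The proof in \cite{AN1} reduces the problem, by convexification, to a theorem of \cite{BO}, and it depends on the special form of $X_2$ and $X_3$.

There is an evident necessary condition for \eqref{AC}. The Gagliardo completions $\wt X_2,\wt X_3$ of the two spaces of the couple $(X_2,X_3)$ belong to the left-hand side, so they must belong to the right-hand side. Our main result says that \textit{this condition is also sufficient, for every Banach couple and any two different interpolation spaces $X_2,X_3$}. These spaces need not come from the real method, and no closedness or separation of indices is assumed. In fact, $\oX$ may be any quasi-Banach couple, and of the interpolation property we use only the inequality that corresponds to operators of rank one. Two examples show that the criterion fails without this inequality, and that it may fail for $X_2=X_3$.

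If $X_2$ and $X_3$ are themselves $K$-monotone, more is true. The inclusion $\supset$ in \eqref{AC} then holds without any condition. It comes from a decomposition of $K$-orbits whose constant, for Banach $K$-spaces of Banach couples, is absolute.

By the Brudnyi-Kruglyak theorem \cite[Theorem~4.1.11]{BK}, uniformly $K$-monotone Banach spaces are $K$-spaces. The corresponding question for quasi-Banach couples was raised in \cite[Section~4]{AN1}, and it was settled in \cite{AN2} for lattices in $L$-convex lattice couples. We answer it affirmatively in general. Moreover, uniformity turns out to be automatic, as was known for lattices \cite[Theorem~6.1]{CN}.

The paper is arranged as follows. Section \ref{Prel} fixes the terminology, and Section \ref{Aux} contains lemmas on a single couple. In Section \ref{Main} we state and prove the main results (Theorems \ref{T1}--\ref{T3}) and give the two examples. Section \ref{Appl} deals with spaces with a function parameter and with the complex method.

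\section{Preliminaries}\label{Prel}

\subsection{Quasi-Banach couples.}
Our general references are \cite{BL,BK}. Scalars may be real or complex. By $\kappa\ge1$ we denote a common constant in the quasi-triangle inequalities of the spaces considered. By the Aoki-Rolewicz theorem \cite[Lemma~3.10.1]{BL}, their quasi-norms are equivalent to $r$-norms (that is, $\|x+y\|^r\le\|x\|^r+\|y\|^r$), where $r\in(0,1]$ and the equivalence constants depend only on $\kappa$. By the closed graph theorem, all inclusions between our spaces are continuous, and spaces equal as sets have equivalent quasi-norms. We write $U\preceq V$ for $U\le CV$, and $U\cong V$ for $U\preceq V\preceq U$.

For a quasi-Banach couple $\oA=(A_0,A_1)$, put $\Sigma(\oA)=A_0+A_1$ and $\Delta(\oA)=A_0\cap A_1$. We leave aside the degenerate couples with $\Delta(\oA)=\{0\}$, whose Lions-Peetre spaces are all zero. For $t>0$, let
\begin{align*}
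K(t,x;\oA)&=\inf\{\|x_0\|_{A_0}+t\|x_1\|_{A_1}:\ x=x_0+x_1\},\\
J(t,z;\oA)&=\max(\|z\|_{A_0},t\|z\|_{A_1}).
\end{align*}
A decomposition $x=x_0+x_1$ is \textit{nearly optimal at $t$} if $\|x_0\|_{A_0}+t\|x_1\|_{A_1}\le2K(t,x)$. Since $K(t,\cdot)$ is a quasi-norm with constant $\kappa$,
\begin{equation}\label{sum}
K\Big(t,\sum_nw_n\Big)\preceq\Big(\sum_nK(t,w_n)^r\Big)^{1/r},
\end{equation}
and the series converges in $\Sigma(\oA)$ if the right-hand side is finite.

The function $K(\cdot,x)$ lies in the cone $Conv$ of nonnegative concave functions on $(0,\infty)$. For $f\in Conv$ we put $f'(\infty)=\lim_{t\to\infty}f(t)/t$, and we use without comment the inequality $f(t)\ge\min(1,t/s)f(s)$. Note that $K(0+,x)=0$ exactly when $x$ lies in the closure of $A_1$ in $\Sigma(\oA)$.

\subsection{$K$-monotone spaces and $K$-spaces.}
A quasi-Banach space $X$ with continuous inclusions $\Delta(\oA)\subset X\subset\Sigma(\oA)$ is called \textit{intermediate}. It belongs to $Int(\oA)$ if every linear operator on $\Sigma(\oA)$ which is bounded on $A_0$ and $A_1$ is bounded on $X$. It is \textit{$K$-monotone} if $x\in X$ and $K(\cdot,y)\le K(\cdot,x)$ imply $y\in X$. It is \textit{uniformly $K$-monotone}, written $X\in\KM(\oA)$, if in addition $\|y\|_X\le C\|x\|_X$; the best $C$ is its $K$-monotonicity constant. The couple has the \textit{Calder\'on-Mityagin property} if all spaces in $Int(\oA)$ are $K$-monotone.

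Let $E$ be a quasi-Banach function lattice on $(0,\infty)$, intermediate for $\overline{L^\infty}=(L^\infty,L^\infty(1/t))$. The \textit{$K$-space} $\oA_{E:K}$ is defined by the quasi-norm $\|K(\cdot,x)\|_E$. It is complete, because $K(t,\sum_{n\ge1}x_n)\le\sum_{n\ge1}\kappa^{n+1}K(t,x_n)$. The class of all $K$-spaces is $Int^K(\oA)$. Examples are the Lions-Peetre spaces $\oA_{\theta,p}$, the \textit{$K$-orbit} $Orb^K(x;\oA)$ of an element $x\ne0$, with the quasi-norm $\sup_tK(t,y)/K(t,x)$, and the \textit{Gagliardo completions} $\wt A_0,\wt A_1$, with the quasi-norms
\[
\|x\|_{\wt A_0}=\sup_{t>0}K(t,x),\qquad\|x\|_{\wt A_1}=\sup_{t>0}K(t,x)/t.
\]
The couples $\oA$ and $(\wt A_0,\wt A_1)$ have the same sum and equivalent $K$-functionals. If they coincide, $\oA$ is \textit{mutually closed}. An intermediate space is \textit{relatively closed} if it contains the limits in $\Sigma(\oA)$ of its bounded sequences.

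\subsection{Rank-one spaces.}
We call an intermediate space $X$ a \textit{rank-one space} if
\begin{equation}\label{rank}
K(s,x)\|z\|_X\preceq J(s,z)\|x\|_X,\qquad x\in X,\ z\in\Delta(\oA),\ s>0.
\end{equation}
For Banach couples this is the known condition for interpolation of operators of rank one, which goes back to A.~A.~Dmitriev (see \cite{CCM}). In particular, \textit{every interpolation space of a Banach couple is a rank-one space}. Indeed, if a linear functional $\ell$ satisfies $|\ell|\le K(s,\cdot)$ and $\ell(x)=K(s,x)$, then the operator $\ell(\cdot)z$ has norm at most $J(s,z)$ on $A_0$ and on $A_1$. For any quasi-Banach couple, \eqref{rank} holds for uniformly $K$-monotone spaces (Lemma \ref{KM} below) and for spaces of class $\theta$, i.e., those with $K(s,x)\preceq s^\theta\|x\|_X$ and $\|z\|_X\preceq s^{-\theta}J(s,z)$.

\section{Auxiliary results}\label{Aux}

In this section $\oA$ is a quasi-Banach couple. Unless stated otherwise, constants depend only on $\kappa$ and on the $K$-monotonicity constants involved. The statements up to Lemma \ref{reit} are variants of standard facts, and we prove them in the form needed later.

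\begin{lemma}\label{geom}
Let $\alpha_n,\beta_n\in[0,\infty]$ be indexed by an interval $I\subset\mathbb Z$, with $\alpha_{n+1}\ge2\alpha_n$ and $\beta_n\ge2\beta_{n+1}$. Then, for $N\subset I$ and $t>0$,
\[
\Big(\sum_{n\in N}\min(\alpha_n,t\beta_n)^r\Big)^{1/r}\preceq\sup_{n\in N}\min(\alpha_n,t\beta_n).
\]
\end{lemma}

\begin{proof}
If $S$ is the supremum, each $n\in N$ satisfies $\alpha_n\le S$ or $t\beta_n\le S$. The indices of either kind contribute at most $S^r/(1-2^{-r})$ to the sum.
\end{proof}

The next lemma uses the familiar discretization of a concave function (cf.\ \cite{Jan} and \cite[Section~3.2]{BK}).

\begin{lemma}\label{discr}
Let $0\ne F\in Conv$ and $K(\cdot,y)\le F$. There are an interval $I\subset\mathbb Z$, points $t_n$, $n\in I$, and a representation $y=y'+\sum_{n\in I}y_n+y''$ such that $a_n=F(t_n)$ and $b_n=F(t_n)/t_n$ satisfy $a_{n+1}\ge2a_n$, $b_n\ge2b_{n+1}$, and
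\[
\|y'\|_{A_0}\preceq F(0+),\qquad K(t,y_n)\preceq\min(a_n,tb_n),\qquad\|y''\|_{A_1}\preceq F'(\infty).
\]
\end{lemma}

\begin{proof}
Start from $t_0=1$ and continue in both directions, as long as possible, by the rule
\begin{equation}\label{rule}
\min(a_{n+1}/a_n,\ b_n/b_{n+1})=2.
\end{equation}
If $n,n+1\in I$, let $y=p_n+q_n$ be nearly optimal at $t_{n+1}$ when $a_{n+1}=2a_n$, and at $t_n$ otherwise. Then $\|p_n\|_{A_0}\le4a_n$ and $\|q_n\|_{A_1}\le4b_{n+1}$.

If $I$ has a largest element $m$, then either $F\le2a_m$ or $F'(\infty)\ge b_m/2$. In the first case put $p_m=y$, $q_m=0$. In the second let $y=p_m+q_m$ be nearly optimal at $t_m$. Set $y''=q_m$. If $I$ has a least element $l$, then either $F(t)\le2tb_l$ for all $t$, or $F(0+)\ge a_l/2$. Accordingly, put $p_{l-1}=0$, $q_{l-1}=y$, or let $y=p_{l-1}+q_{l-1}$ be nearly optimal at $t_l$. Set $y'=p_{l-1}$. At an infinite end of $I$ we set $y''=0$ or $y'=0$, respectively; there $q_n\to0$ or $p_n\to0$. The elements $y_n=p_n-p_{n-1}=q_{n-1}-q_n$ have the required properties.
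\end{proof}

We deduce the finite $K$-divisibility property \cite[Theorem~3.2.12]{BK}.

\begin{corollary}\label{div}
There is $\gamma=\gamma(\kappa)\ge1$ such that, if $f,g\in Conv$ and $K(\cdot,y)\le f+g$, then $y=u+v$ with $K(\cdot,u)\le\gamma f$ and $K(\cdot,v)\le\gamma g$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{discr} to $F=f+g$. Assign $y_n$ to $u$ if $f(t_n)\ge g(t_n)$, in which case $\min(a_n,tb_n)\le2f(t)$, and to $v$ otherwise. Assign $y'$ by comparing $f(0+)$ with $g(0+)$, and $y''$ by comparing $f'(\infty)$ with $g'(\infty)$. Now use \eqref{sum} and Lemma \ref{geom}.
\end{proof}

\begin{lemma}\label{KM}
Let $X\in\KM(\oA)$ and $0\ne x\in X$.

(a) Each $z\in\wt A_0\cap\wt A_1$ belongs to $X$, and for $s>0$
\[
K(s,x)\|z\|_X\preceq\max(\|z\|_{\wt A_0},s\|z\|_{\wt A_1})\|x\|_X.
\]

(b) If $x=x_0+x_1$, $x_i\in A_i$, then $x_0,x_1\in X$. If the decomposition is nearly optimal at some point, then $\|x_i\|_X\preceq\|x\|_X$.

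(c) If $K(0+,x)>0$, then $A_0\subset X$.

(d) If $A_1\in\KM(\oA)$, then $A_1=\wt A_1$.
\end{lemma}

\begin{proof}
If $\lambda$ is the maximum in (a), then $K(t,z)\le\lambda\min(1,t/s)\le\lambda K(t,x)/K(s,x)$. For (b), let $\|x_0\|_{A_0}+s\|x_1\|_{A_1}=\lambda K(s,x)$. Then $K(t,x_0)\le\lambda K(t,x)$ for $t\ge s$, and $K(t,x_1)\le\lambda K(t,x)$ for $t\le s$. Hence $K(\cdot,x_i)\preceq\lambda K(\cdot,x)$, $i=0,1$. Part (c) holds because $K(\cdot,y)$ is bounded for $y\in A_0$. Finally, $\wt A_1=A_1+(A_0\cap\wt A_1)$, so (d) follows from (a).
\end{proof}

\begin{lemma}\label{reit}
Let $B_0,B_1\in\KM(\oA)$ and $x^1,\dots,x^m\in B_0+B_1$. If $K(\cdot,y;\oA)\le\sum_iK(\cdot,x^i;\oA)$, then $y\in B_0+B_1$ and $K(\cdot,y;\overline B)\preceq\sum_iK(\cdot,x^i;\overline B)$, with a constant depending also on $m$. In particular, $\KM(\overline B)\subset\KM(\oA)$.
\end{lemma}

\begin{proof}
By Corollary \ref{div} we may take $m=1$. If $x^1=x_0+x_1$, $x_i\in B_i$, the same corollary gives $y=y_0+y_1$ with $K(\cdot,y_i;\oA)\preceq K(\cdot,x_i;\oA)$. Hence $\|y_i\|_{B_i}\preceq\|x_i\|_{B_i}$.
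\end{proof}

We call $u>0$ a \textit{$D$-point} of $\oA$ if $J(u,e)\le DK(u,e)$ for some nonzero $e\in\Delta(\oA)$. A couple may have long intervals without such points. The next two lemmas show that there are nevertheless enough of them to recover $K$-functionals.

\begin{lemma}\label{gap}
For every $c>0$ there is $D=D(c,\kappa)$ with the following property. If $0\ne z\in\Delta(\oA)$ and $K(t,z)\ge c\min(1,t/s)J(s,z)$, then the closed interval with endpoints $s$ and $t$ contains a $D$-point.
\end{lemma}

\begin{proof}
Interchanging $A_0$ and $A_1$ if necessary, we assume that $s\le t$, $J(s,z)=1$ and $K(t,z)\ge c$. We may also assume that both quasi-norms are $r$-norms. Then so is $K(u,\cdot)$, by the reverse Minkowski inequality. Put
\[
d(u)=\sup\{K(u,e):\ J(u,e)\le1\}.
\]
Suppose that $d\le\delta$ on $[s,t]$. We show that $\delta$ is bounded below in terms of $c$ and $\kappa$.

Let $w\in\Sigma(\oA)$, $f=K(\cdot,w)$, $\lambda>1$ and $u\in[s,t]$. Take decompositions $w=h+g=h'+g'$, nearly optimal at $u/\lambda$ and $\lambda u$, respectively. The element $e=h'-h=g-g'$ satisfies $J(u,e)\preceq\lambda f(u)$, and $w=h+e+g'$. Thus, with $C=C(\kappa)\ge1$,
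\[
f(u)\le C\big(f(u/\lambda)+\delta\lambda f(u)+f(\lambda u)/\lambda\big).
\]
Fix $\lambda=(8C)^2$. We may suppose that $C\delta\lambda\le1/2$. Then the function $f_*(v)=f(v)/\sqrt v$ satisfies
\begin{equation}\label{maxpr}
f_*(u)\le\tfrac12\max\big(f_*(u/\lambda),f_*(\lambda u)\big),\qquad s\le u\le t.
\end{equation}
Let $u_j=\lambda^js$ and $u_N\le t<u_{N+1}$. If $J(u_j,w)\le1$, then $f_*\le u_j^{-1/2}$ everywhere. Iterating \eqref{maxpr}, we get
\[
d(u_j)\le\min\big(\delta,2^{-\min(j,N-j)}\big),\qquad0\le j\le N.
\]

Now write $z=h+g$ with $\|h\|_{A_0}+u_j\|g\|_{A_1}\le(1+\varepsilon)K(u_j,z)$, $0<\varepsilon<1$. Since $\|z\|_{A_0}\le1$, we have $J(u_j,g)\preceq1$, and so $K(u_{j+1},g)\preceq d(u_j)$. Letting $\varepsilon\to0$ gives
\[
K(u_{j+1},z)^r\le K(u_j,z)^r+C'd(u_j)^r,\qquad C'=C'(\kappa).
\]
As $K(s,z)\le\delta$, summation yields $c^r\le\delta^r+2C'\sum_{j\ge0}\min(\delta,2^{-j})^r$. The right-hand side tends to zero with $\delta$.
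\end{proof}

\begin{lemma}\label{points}
There is $D=D(\kappa)$ with the following property. If $w\ne0$, $F=K(\cdot,w)$ and $F(0+)=F'(\infty)=0$, then for each $t>0$ there is a $D$-point $u$ with $F(u)\succeq F(t)$ and $F(u)/u\succeq F(t)/t$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, choose $u_1<t<u_2$ with $F(u_1)=\varepsilon F(t)$ and $F(u_2)/u_2=\varepsilon F(t)/t$. Let $w=h_1+g_1=h+g=h_2+g_2$ be nearly optimal at $u_1,t,u_2$. Put $z_1=h-h_1=g_1-g$ and $z_2=h_2-h=g-g_2$. Then
\[
\min(1,t/u_i)J(u_i,z_i)\preceq F(t),\qquad i=1,2.
\]
Also $w=h_1+z_1+z_2+g_2$, where $K(t,h_1)$ and $K(t,g_2)$ are at most $2\varepsilon F(t)$. For $\varepsilon=\varepsilon(\kappa)$ small enough, it follows that $K(t,z_i)\succeq F(t)$ for some $i$. Lemma \ref{gap} gives a $D$-point in $[u_1,u_2]$, and every point of this interval satisfies the two inequalities.
\end{proof}

\section{Main results}\label{Main}

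Throughout this section, $\oX=(X_0,X_1)$ is an arbitrary quasi-Banach couple and $X_2,X_3$ are intermediate spaces for it. The completions $\wt X_2,\wt X_3$ always refer to the couple $(X_2,X_3)$, and
\[
\cR:=\KM(X_0,X_3)\cap\KM(X_2,X_1).
\]

\begin{theorem}\label{T1}
Let $X_2,X_3$ be rank-one spaces for $\oX$; for instance, any interpolation spaces if $\oX$ is a Banach couple. Suppose that $X_2\ne X_3$, or that both spaces are $K$-monotone for $\oX$. Then
\[
\KM(X_2,X_3)=\KM(X_0,X_3)\cap\KM(X_2,X_1)
\]
if and only if $\wt X_2$ and $\wt X_3$ belong to the right-hand side.
\end{theorem}

If $X_2$ and $X_3$ are relatively closed in $\Sigma(\oX)$, they coincide with their Gagliardo completions in each of the three couples. The criterion then reads
\begin{equation}\label{order}
X_2\in\KM(X_0,X_3)\quad\text{and}\quad X_3\in\KM(X_2,X_1).
\end{equation}

\begin{theorem}\label{T2}
Let $X_2,X_3\in\KM(\oX)$. Then every nonzero $x\in(X_0+X_3)\cap(X_2+X_1)$ belongs to $X_2+X_3$, and
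\begin{equation}\label{orbits}
Orb^K(x;X_2,X_3)\subset Orb^K(x;X_0,X_3)+Orb^K(x;X_2,X_1).
\end{equation}
The embedding constant depends only on $\kappa$ and on the $K$-monotonicity constants of $X_2$ and $X_3$. Consequently, $\cR\subset\KM(X_2,X_3)$.
\end{theorem}

The approach to formulas like \eqref{AC} through sums of orbits is that of \cite{BO} and \cite{AN1}.

\begin{theorem}\label{T3}
Every $K$-monotone space of a quasi-Banach couple $\oA$ is a $K$-space. In particular, it is uniformly $K$-monotone, and $\KM(\oA)=Int^K(\oA)$.
\end{theorem}

Lions-Peetre spaces are relatively closed by Fatou's lemma. For them, \eqref{order} follows from the classical reiteration theorem \cite[Theorem~3.11.5]{BL} (or from the proof of Proposition \ref{param} below). So we can drop mutual closedness from \cite[Theorem~4.1]{AN1}, and both mutual closedness and normability from \cite[Corollary~4.4]{AN1}.

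\begin{corollary}
For every quasi-Banach couple $\oX$, all $0<\theta<\eta<1$ and all $0<p,q\le\infty$,
\[
\KM(\oX_{\theta,p},\oX_{\eta,q})=\KM(X_0,\oX_{\eta,q})\cap\KM(\oX_{\theta,p},X_1),
\]
and the same holds with $Int^K$ in place of $\KM$.
\end{corollary}

In \cite[Corollary~4.2]{AN1} all three couples are assumed to have the uniform Calder\'on-Mityagin property. In the next result nothing is assumed about the couple $(X_2,X_3)$.

\begin{corollary}\label{CM}
Let $X_2,X_3$ be as in Theorem \ref{T1}, and let $(X_0,X_3)$ and $(X_2,X_1)$ have the Calder\'on-Mityagin property. Then
\[
Int(X_2,X_3)=Int(X_0,X_3)\cap Int(X_2,X_1)
\]
if and only if $X_2\in Int(X_0,X_3)$ and $X_3\in Int(X_2,X_1)$. In this case $(X_2,X_3)$ has the Calder\'on-Mityagin property too.
\end{corollary}

\begin{proof}
Necessity is clear. By Theorem \ref{T3}, the right-hand side equals $\cR$. Under the stated conditions it contains $Int(X_2,X_3)$, hence also $\wt X_2$ and $\wt X_3$. By Theorem \ref{T1}, $Int(X_2,X_3)\subset\cR=\KM(X_2,X_3)\subset Int(X_2,X_3)$.
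\end{proof}

We prove the three theorems in reverse order.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $X$ be $K$-monotone, and put $\|y\|_X=\infty$ for $y\notin X$. For $g\in Conv$ define
\[
N(g)=\sup\{\|y\|_X:\ y\in\Sigma(\oA),\ K(\cdot,y)\le g\}.
\]
This functional is monotone and positively homogeneous, and $N(f+g)\preceq N(f)+N(g)$ by Corollary \ref{div}. For $f\in\Sigma(\overline{L^\infty})$, let $\hat f=K(\cdot,f;\overline{L^\infty})$ be the least concave majorant of $|f|$. Then
\[
\|f\|_E=\hat f(1)+N(\hat f)
\]
defines a quasi-normed function lattice $E$.

To prove that $E$ is complete, it suffices to show that $\|f_n\|_E\le(2\gamma)^{-n}$, $n\ge1$, implies $\|\sum_n\hat f_n\|_E\preceq1$. Indeed, by homogeneity the tails of $\sum_nf_n$ then tend to zero in $E$. Let $K(\cdot,y)\le\sum_n\hat f_n$. Repeated use of Corollary \ref{div} gives $y=y_1+\dots+y_m+z_m$ with
\[
K(\cdot,y_n)\le\gamma^n\hat f_n,\qquad K(\cdot,z_m)\le\gamma^m\sum_{n>m}\hat f_n.
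\]
Thus $\|y_n\|_X\le2^{-n}$ and $z_m\to0$ in $\Sigma(\oA)$. Since $X$ is complete, $\|y\|_X\preceq1$, as required.

If $0\ne x\in X$, the inclusion $Orb^K(x;\oA)\subset X$ is continuous by the closed graph theorem. This means that $K(\cdot,x)\in E$. In particular, $\min(1,t)\in E$, so $E$ is intermediate for $\overline{L^\infty}$, and $X\subset\oA_{E:K}$. The opposite inclusion holds because $\|x\|_X\le N(K(\cdot,x))$.
\end{proof}

By Theorem \ref{T3}, couples with the same sum and equivalent $K$-functionals have the same class $\KM$.

From now on, $\|\cdot\|_j$ is the quasi-norm of $X_j$, and $K_{ij},J_{ij}$ are the functionals of $(X_i,X_j)$. We write $K=K_{01}$, $J=J_{01}$ and $\Delta=\Delta(\oX)$. The words ``by symmetry'' refer to the interchange of $X_0$ with $X_1$ and of $X_2$ with $X_3$. For $w\in\Sigma(\oX)$ we fix a decomposition $w=P_sw+Q_sw$ in $\oX$ which is nearly optimal at $s$; the maps $P_s,Q_s$ need not be linear. Put
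\[
\phi_j(s)=\sup\{K(s,w):\ \|w\|_j\le1\},\qquad j=2,3.
\]
The functions $\phi_j(s)$ and $s/\phi_j(s)$ are positive and nondecreasing, hence continuous. By the definitions,
\begin{equation}\label{lower}
K(s,w)\preceq K_{03}(\phi_3(s),w),\qquad K(s,w)\preceq\phi_2(s)K_{21}(s/\phi_2(s),w).
\end{equation}

In the next two lemmas $X_2,X_3\in\KM(\oX)$, and the constants are as in Theorem \ref{T2}. Put $|z|_0=\sup_tK(t,z)$ and $|z|_1=\sup_tK(t,z)/t$. For $j=2,3$, Lemma \ref{KM} gives
\begin{equation}\label{two}
\|P_sw\|_j+\|Q_sw\|_j\preceq\|w\|_j,\qquad\phi_j(s)\|z\|_j\preceq|z|_0+s|z|_1.
\end{equation}

\begin{lemma}\label{key}
Let $0\ne x=h+x_3=x_2+g$, where $h\in X_0$, $g\in X_1$ and $x_j\in X_j$. Then $x\in X_2+X_3$, and $F=K_{23}(\cdot,x)$ has the following properties.

(a) $F(0+)\preceq\|x_2\|_2$ and $F'(\infty)\preceq\|x_3\|_3$.

(b) Let $a=F(t)$, $b=F(t)/t$ and $\psi=\max(a\phi_2,b\phi_3)$. If $\|x_2\|_2\le\varepsilon a$ and $\|x_3\|_3\le\varepsilon b$, where $\varepsilon>0$ is a sufficiently small constant, then
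\[
\psi(s)\preceq\|h\|_0+s\|g\|_1,\qquad s>0.
\]
Moreover, $\psi(s_g)\preceq\|h\|_0$ and $\psi(s_h)\preceq s_h\|g\|_1$, where the point $s_g$ depends only on $g$, and $s_h$ only on $h$.
\end{lemma}

\begin{proof}
For each $s$ we have $x=P_sx_2+z+Q_sx_3$, where
\[
z=h+P_sx_3-P_sx_2=g+Q_sx_2-Q_sx_3\in\Delta\subset X_2\cap X_3.
\]
By \eqref{two}, this proves that $x\in X_2+X_3$ and gives (a). In (b),
\[
|z|_0+s|z|_1\preceq|h|_0+s|g|_1+\varepsilon\psi(s),
\]
while by \eqref{two}
\[
a=K_{23}(t,x)\preceq\varepsilon a+\min(\|z\|_2,t\|z\|_3)\preceq\varepsilon a+a\,\frac{|z|_0+s|z|_1}{\psi(s)}.
\]
So, with a constant independent of $\varepsilon$,
\begin{equation}\label{absorb}
\psi(s)\preceq|h|_0+s|g|_1+\varepsilon\psi(s).
\end{equation}
For small $\varepsilon$ this gives the first estimate. Choose $s_g$ with $s_g|g|_1\le2K(s_g,g)$. As $g=h+x_3-x_2$, we get $s_g|g|_1\preceq|h|_0+\varepsilon\psi(s_g)$, and \eqref{absorb} gives the second estimate. The third follows by symmetry.
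\end{proof}

\begin{lemma}\label{piece}
Let $K_{23}(t,w)\le\min(a,tb)$ for all $t>0$. Then:

(a) $K(s,w)\preceq\min(a\phi_2(s),b\phi_3(s))$;

(b) $K_{03}(t,P_sw)\preceq\min(K(s,w),tb)$ and $K_{21}(t,Q_sw)\preceq\min(a,tK(s,w)/s)$;

(c) for each $\delta>0$ we can write $w=u+v$ so that $K_{03}(t,u)\le\delta\min(1,t)$ and $K_{21}(t,v)\preceq a$ for all $t$.
\end{lemma}

\begin{proof}
For any $\eta>0$ we have $w=w_2+w_3$ with $\|w_2\|_2\le2a$ and $\|w_3\|_3\le\eta$. Letting $\eta\to0$ gives $K(s,w)\preceq a\phi_2(s)$, and (a) follows by symmetry. The element
\[
z=Q_sw-Q_sw_2-Q_sw_3=P_sw_2+P_sw_3-P_sw
\]
satisfies $J(s,z)\preceq a\phi_2(s)+\eta\phi_3(s)$. By \eqref{two},
\[
K_{21}(t,Q_sw)\le\|Q_sw_2+z\|_2+t\|Q_sw_3\|_1\preceq a+\eta\phi_3(s)\big(1/\phi_2(s)+t/s\big).
\]
Hence $K_{21}(t,Q_sw)\preceq a$. Also $\|Q_sw\|_1\le2K(s,w)/s$, and (b) follows by symmetry. Finally, $K_{23}(t,w_3)\preceq\min(a,t\eta)$. Applying (b) to $w_3$, we obtain (c) with $u=P_1w_3$, $v=w_2+Q_1w_3$ and $\eta$ small.
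\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{key}, $x\in X_2+X_3$. Put $F=K_{23}(\cdot,x)$, $G=K_{03}(\cdot,x)$ and $H=K_{21}(\cdot,x)$. Let $K_{23}(\cdot,y)\le F$, and apply Lemma \ref{discr} in the couple $(X_2,X_3)$. By Lemma \ref{key}(a),
\[
K_{21}(t,y')\preceq F(0+)\preceq H(t),\qquad K_{03}(t,y'')\preceq tF'(\infty)\preceq G(t).
\]
It remains to distribute the terms $y_n$. With $\varepsilon$ from Lemma \ref{key} and $\inf\emptyset=\infty$, put
\[
U_n=\inf\{\|h\|_0:\|x-h\|_3\le\varepsilon b_n\},\quad V_n=\inf\{\|g\|_1:\|x-g\|_2\le\varepsilon a_n\},
\]
\[
\alpha_n=\inf_{m\ge n}2^{n-m}U_m,\qquad\beta_n=\inf_{k\le n}2^{k-n}V_k,
\]
all indices being in $I$. Then $U_n$ is nondecreasing, $V_n$ is nonincreasing, $\alpha_{n+1}\ge2\alpha_n$ and $\beta_n\ge2\beta_{n+1}$. In any decomposition $x=h+x_3$, either $\|h\|_0\ge U_n\ge\alpha_n$ or $\|x_3\|_3>\varepsilon b_n$. This and the symmetric remark give
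\begin{equation}\label{GH}
\min(\alpha_n,tb_n)\preceq G(t),\qquad\min(a_n,t\beta_n)\preceq H(t).
\end{equation}

By Lemmas \ref{piece}(a) and \ref{key}(b), for all $l,n\in I$,
\[
K(s,y_n)\preceq2^{-|l-n|}\max(a_l\phi_2(s),b_l\phi_3(s))\preceq2^{-|l-n|}(U_l+sV_l).
\]
Given $k\le n\le m$, take for $l$ whichever of $k,m$ is farther from $n$. The last expression is then at most $2^{n-m}U_m+s2^{k-n}V_k$. Therefore
\begin{equation}\label{ab}
K(s,y_n)\preceq\alpha_n+s\beta_n,\qquad s>0.
\end{equation}

We claim that $y_n=u_n+v_n$, where
\begin{equation}\label{uv}
\begin{aligned}
K_{03}(t,u_n)&\preceq\min(\alpha_n,tb_n)+2^{-|n|}G(t),\\
K_{21}(t,v_n)&\preceq\min(a_n,t\beta_n)+2^{-|n|}H(t).
\end{aligned}
\end{equation}
For $\beta_n=\infty$ this follows from Lemma \ref{piece}(c), and the case $\alpha_n=\infty$ is symmetric. Let both numbers be finite. Then $V_n<\infty$, so we can fix $g\in X_1$ with $\|x-g\|_2\le\varepsilon a_n$. This $g$ may be used in Lemma \ref{key}(b) at each point $t_m$, $m\ge n$, and we get
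\[
U_m\succeq a_m\phi_2(s_g)\ge2^{m-n}a_n\phi_2(s_g).
\]
Hence $\alpha_n>0$, and by symmetry $\beta_n>0$. Take $s=\alpha_n/\beta_n$, $u_n=P_sy_n$ and $v_n=Q_sy_n$. Then \eqref{uv} follows from \eqref{ab} and Lemma \ref{piece}(b).

By \eqref{sum}, Lemma \ref{geom}, \eqref{GH} and \eqref{uv}, the elements $u=y''+\sum u_n$ and $v=y'+\sum v_n$ are well defined, $K_{03}(\cdot,u)\preceq G$ and $K_{21}(\cdot,v)\preceq H$. All the series converge in $\Sigma(\oX)$, so $y=u+v$. This proves \eqref{orbits}.

If $Y\in\cR$, then $Y\subset X_2+X_3$, and by \eqref{orbits} $Y$ contains $Orb^K(x;X_2,X_3)$ for each nonzero $x\in Y$. These orbits contain $X_2\cap X_3$. Thus $Y\in\KM(X_2,X_3)$.
\end{proof}

For general interpolation spaces the first inequality in \eqref{two} is not available. We shall get around this by replacing $x$ and $y$ with elements that can be split explicitly. In Lemmas \ref{split}--\ref{holm} we assume that $X_2\ne X_3$, that $X_2,X_3\in\cR$, and that both are rank-one spaces, so that
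\begin{equation}\label{R}
\phi_j(s)\|z\|_j\preceq J(s,z),\qquad z\in\Delta,\ j=2,3.
\end{equation}
Constants may now depend on the spaces and on the given elements, but not on $s$, $t$, $n$ or sets of indices. We shall use twice the following observation:
\begin{equation}\label{obs}
\begin{gathered}
\text{if $\|z\|_3\preceq\|z\|_0$ on $\Delta$, then $X_3$ contains}\\
\text{each $h\in X_0$ with $K(0+,h)=0$.}
\end{gathered}
\end{equation}
Indeed, $Q_sh\in\Delta$ and $Q_sh\to h$ in $X_0$ as $s\to0$.

\begin{lemma}\label{split}
If $w\in(X_0+X_3)\cap(X_2+X_1)$ and $w=w'+w''$ with $w'\in X_0$, $w''\in X_1$, then $w'\in X_2$ and $w''\in X_3$.
\end{lemma}

\begin{proof}
Two decompositions of $w$ in $\oX$ differ by an element of $\Delta$. So it suffices to prove that
\begin{equation}\label{alg}
X_j=(X_j\cap X_0)+(X_j\cap X_1),\qquad j=2,3.
\end{equation}
By symmetry, assume $X_2\not\subset X_3$. Put $\omega(t)=\sup\{K_{21}(t,v):\|v\|_3\le1\}$.

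Suppose that $\omega(0+)=0$. Given $\|v\|_3\le1$, let $v=v_2+g$ be nearly optimal at $t$ in $(X_2,X_1)$. As $X_2\subset X_0+X_3$, we have $v_2=h+v'$ with $\|h\|_0+\|v'\|_3\preceq\omega(t)$. Fix $t$, independently of $v$, so small that $\|v'\|_3\le1/2$. By Lemma \ref{KM}(b), $\|g\|_3\preceq1$. Thus $v=h+g+v'$, with $h$ bounded in $X_0\cap X_3$ and $g$ bounded in $X_1\cap X_3$. Repeating this for $v'$ and summing geometric series, we get \eqref{alg} for $j=3$.

Suppose that $\omega(0+)>0$. Lemma \ref{KM}(a), for $X_3$ in the couple $(X_2,X_1)$, gives $\|z\|_3\preceq\|z\|_2$ on $\Delta$. Fix $x\in X_2\setminus X_3$. The same lemma, for $X_2$ in $(X_0,X_3)$, gives
\[
\|z\|_3\preceq\|z\|_2\preceq\frac{\|z\|_0+t\|z\|_3}{K_{03}(t,x)},\qquad z\in\Delta.
\]
By Lemma \ref{KM}(d), $t/K_{03}(t,x)\to0$ as $t\to0$. Hence $\|z\|_3\preceq\|z\|_0$ on $\Delta$. Now let $v\in X_3$. Since $X_2\not\subset X_3$, Lemma \ref{KM}(c) shows that $K_{21}(0+,v)=0$. So $v$, and with it $P_1v$, lies in the closure of $X_1$ in $\Sigma(\oX)$. By \eqref{obs}, $P_1v\in X_3$, and again \eqref{alg} holds for $j=3$.

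Finally, each element of $X_2$ has the form $h+v$ with $h\in X_0\cap X_2$ and $v\in X_3$, by Lemma \ref{KM}(b). Write $v=h'+g$ with $h'\in X_0\cap X_3\subset X_2$ and $g\in X_1$. This gives \eqref{alg} for $j=2$.
\end{proof}

\begin{definition}
A \textit{lacunary sum} is an element $w=\sum_{n\ge1}e_n$, $0\ne e_n\in\Delta$, given together with points $s_n$ such that $c_n=J(s_n,e_n)$ and $\tau_n=\phi_3(s_n)$ satisfy
\[
c_{n+1}\le\frac{c_n}2,\qquad\frac{c_{n+1}}{\tau_{n+1}}\ge\frac{2c_n}{\tau_n},\qquad K(s_n,e_n)\succeq c_n,\qquad K(s_n,w)\succeq c_n.
\]
For $N\subset\mathbb N$ we put $w_N=\sum_{n\in N}e_n$.
\end{definition}

The first two conditions imply that the series converge in $X_0$, that $\tau_n$ and $s_n$ decrease, and that $c_{n+1}/s_{n+1}\ge2c_n/s_n$. Together with \eqref{R} and Lemma \ref{geom}, these two conditions give
\begin{equation}\label{sub}
\begin{gathered}
\|w_N\|_0\preceq\sup_{n\in N}c_n,\qquad\|w_N\|_1\preceq\sup_{n\in N}\frac{c_n}{s_n},\qquad\|w_N\|_3\preceq\sup_{n\in N}\frac{c_n}{\tau_n},\\
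K_{03}(t,w_N)\preceq\sup_{n\in N}c_n\min(1,t/\tau_n).
\end{gathered}
\end{equation}

\begin{lemma}\label{lac}
Let $\phi_3(0+)=0$, $w\in X_0\setminus X_3$ and $K_{03}(0+,w)=0$. Then there are lacunary sums $w^1,\dots,w^m$ with $K_{03}(\cdot,w)\cong\sum_iK_{03}(\cdot,w^i)$.
\end{lemma}

\begin{proof}
Let $D$ be the constant of Lemma \ref{points}. We first find $D'$ such that, for each sufficiently small $D$-point $u$ of $(X_0,X_3)$, there is a $D'$-point $s$ of $\oX$ with $\phi_3(s)\cong u$.

Take $v$ with $J_{03}(u,v)=1$ and $K_{03}(u,v)\ge1/D$. Let $0<\varepsilon<1$. If $u<\varepsilon\phi_3(1)$, there are $s'<s''$ with $\phi_3(s')=\varepsilon u$ and $\phi_3(s'')=u/\varepsilon$. Since $\|v\|_0\le1$, we have $J(s,Q_sv)\preceq1$ for all $s$. So $u\|Q_{s''}v\|_3\preceq\varepsilon$ by \eqref{R}. Also $\|P_{s'}v\|_0\le2\phi_3(s')\|v\|_3\le2\varepsilon$. Hence
\[
1/D\le2K(s'',v)+u\|Q_{s''}v\|_3\preceq K(s'',Q_{s'}v)+\varepsilon,
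\]
with a constant independent of $\varepsilon$, $u$ and $v$. Fixing $\varepsilon$ small, we get $K(s'',Q_{s'}v)\succeq1\succeq J(s',Q_{s'}v)$. Lemma \ref{gap} provides the required point $s\in[s',s'']$.

Put $G=K_{03}(\cdot,w)$. This function is bounded, $G(0+)=0$, and $G(t)/t\to\infty$ as $t\to0$ by Lemma \ref{KM}(d). As in \eqref{rule}, but with the numbering reversed, there are points $1=t_0>t_1>\dots$, tending to zero, such that $a_n=G(t_n)$ and $b_n=G(t_n)/t_n$ satisfy $\min(a_n/a_{n+1},b_{n+1}/b_n)=2$. On each interval $[t_{n+1},t_n]$, one of $G(t)$ and $G(t)/t$ varies only by a factor of two. Therefore
\begin{equation}\label{Gsup}
G(t)\le2\sup_{n\ge k}\min(a_n,tb_n),\qquad0<t\le t_k.
\end{equation}

Lemma \ref{points} gives $D$-points $u_n$ of $(X_0,X_3)$ with $G(u_n)\succeq a_n$ and $G(u_n)/u_n\succeq b_n$; in particular, $u_n\to0$. By the first part, for $n\ge n_0$ there are $D'$-points $s_n$ of $\oX$ such that $\tau_n=\phi_3(s_n)$ and $c_n=G(\tau_n)$ satisfy $c_n\succeq a_n$ and $c_n/\tau_n\succeq b_n$. These two inequalities force $t_{n+L}<\tau_n<t_{n-L}$ for a fixed integer $L$ (we take $n_0\ge L$). So, for $m>2L$ and $\eta=2^{2L-m}$,
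\[
c_{n+m}\le\eta c_n,\qquad\frac{c_n}{\tau_n}\le\eta\,\frac{c_{n+m}}{\tau_{n+m}},\qquad\text{and hence}\qquad\frac{c_n}{s_n}\le\eta\,\frac{c_{n+m}}{s_{n+m}}.
\]

Choose $e_n\in\Delta$ with $c_n=J(s_n,e_n)\le D'K(s_n,e_n)$. Let $w^i$ be the sum of the $e_n$ over $n\ge n_0$, $n\equiv i\pmod m$. For such $n$, estimate the later terms in $X_0$ and the earlier ones in $X_1$. This gives $K(s_n,w^i-e_n)\le C(\kappa)\eta c_n$. For $m$ large we conclude that $K(s_n,w^i)\succeq c_n$, so $w^i$ is a lacunary sum. By \eqref{sub}, $K_{03}(\cdot,w^i)\preceq G$. By \eqref{lower},
\[
K_{03}(t,w^i)\succeq c_n\min(1,t/\tau_n)\succeq\min(a_n,tb_n),\qquad n\equiv i\pmod m.
\]
Now \eqref{Gsup} gives $G(t)\preceq\sum_iK_{03}(t,w^i)$ for $t\le t_{n_0}$. As $G$ is bounded, this holds for all $t$.
\end{proof}

Lacunary sums satisfy estimates of Holmstedt type (cf.\ \cite{Hol}). Put
\[
\sigma(s)=s/\phi_2(s),\qquad\rho(s)=\phi_3(s)/\phi_2(s).
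\]

\begin{lemma}\label{holm}
Let $w\in X_2$ be a lacunary sum and let $s>0$. Then:

(a) $\|w_N\|_2\preceq K_{21}(\sigma(s),w)$, provided that $s_n\le s$ for all $n\in N$;

(b) $K_{23}(\rho(s),w)\preceq K_{21}(\sigma(s),w)+K_{03}(\phi_3(s),w)/\phi_2(s)$;

(c) $K_{21}(\sigma(s_n),w)\preceq K_{23}(\rho(s_n),w)$ for all $n$.
\end{lemma}

\begin{proof}
(a) Let $w=w_2+g$ be any decomposition in $(X_2,X_1)$; the constants below do not depend on it. We have $c_n\preceq K(s_n,w_2)+s_n\|g\|_1$. Let $N_1$ consist of those $n\in N$ for which the first term is the larger one, and put $N_2=N\setminus N_1$. By \eqref{lower}, $c_n\preceq K_{03}(\tau_n,w_2)$ on $N_1$. So $K_{03}(\cdot,w_{N_1})\preceq K_{03}(\cdot,w_2)$ by \eqref{sub}. As $X_2\in\cR$, we get $\|w_{N_1}\|_2\preceq\|w_2\|_2$. Further, \eqref{sub} gives $J(s,w_{N_2})\preceq s\|g\|_1$, and so $\|w_{N_2}\|_2\preceq\sigma(s)\|g\|_1$ by \eqref{R}.

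(b) Take $N=\{n:s_n\le s\}$. For $n\notin N$, \eqref{lower} gives
\[
c_n/\tau_n\preceq K_{03}(\tau_n,w)/\tau_n\le K_{03}(\phi_3(s),w)/\phi_3(s).
\]
By \eqref{sub}, the same bound holds for $\|w-w_N\|_3$. It remains to use (a).

(c) By \eqref{R}, $J_{21}(\sigma(s_n),e_n)\preceq c_n/\phi_2(s_n)$, while $\|e_n\|_3\ge K(s_n,e_n)/\tau_n\succeq c_n/\tau_n$. Apply Lemma \ref{KM}(a) to $X_3$ in the couple $(X_2,X_1)$, with $z=e_n$. We obtain $K_{21}(\sigma(s_n),v)\preceq\rho(s_n)\|v\|_3$, uniformly in $v\in X_3$. This implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity is clear, since $\wt X_2,\wt X_3\in\KM(X_2,X_3)$. Conversely, let $\wt X_2,\wt X_3\in\cR$. By Lemma \ref{reit},
\[
\KM(X_2,X_3)=\KM(\wt X_2,\wt X_3)\subset\cR.
\]
For $K$-monotone $X_2,X_3$, the opposite inclusion follows from Theorems \ref{T3} and \ref{T2}. So let $X_2\ne X_3$ be rank-one spaces.

\textit{Step 1: we may assume that $X_j=\wt X_j$.} Each $w\in\wt X_3$ is a sum $w_2+w_3$ with $\|w_3\|_3\le2\|w\|_{\wt X_3}$ and $\|w_2\|_2$ arbitrarily small. Since $X_2\subset X_0+X_3$, it follows that $K_{03}(t,w)\preceq t\|w\|_{\wt X_3}$ and $K(s,w)\preceq\phi_3(s)\|w\|_{\wt X_3}$. This and the symmetric statement show that passing to $\wt X_2,\wt X_3$ changes $K_{03}$, $K_{21}$, $\phi_2$ and $\phi_3$ only up to equivalence. So $\cR$ and \eqref{R} are preserved.

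Also $\wt X_2\ne\wt X_3$. Otherwise both spaces equal $X_2+X_3$, and the closure in $X_2+X_3$ of the unit ball of $X_j$, $j=2,3$, is a neighbourhood of zero. The usual iteration from the open mapping theorem then gives $X_2=X_2+X_3=X_3$. We may therefore assume $X_j=\wt X_j$, and Lemmas \ref{split}--\ref{holm} apply.

\textit{Step 2: reduction to elements of $X_0\cap X_2$.} Let $Y\in\cR$. By Lemma \ref{split}, $Y\subset X_2+X_3$. In view of Theorem \ref{T3}, it suffices to show that
\begin{equation}\label{goal}
0\ne x\in Y,\quad K_{23}(\cdot,y)\preceq K_{23}(\cdot,x)\quad\Longrightarrow\quad y\in Y;
\end{equation}
note that \eqref{goal} includes $X_2\cap X_3\subset Y$.

Write $x=x'+x''$ and $y=y'+y''$ as in Lemma \ref{split}. Adding and subtracting an element of $\Delta$, we arrange that $x',x''\ne0$. By Lemma \ref{KM}(b), $x',x''\in Y$. Since $x'',y''\in X_3$ and $y'\in X_2$,
\[
K_{23}(t,y')\preceq K_{23}(t,x')+\min(1,t)\preceq K_{23}(t,x').
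\]
Likewise, $K_{23}(\cdot,y'')\preceq K_{23}(\cdot,x'')$. By symmetry, it is enough to prove \eqref{goal} for $x,y\in X_0\cap X_2$.

\textit{Step 3: reduction to lacunary sums.} If $X_2\subset Y$, or if $y\in X_0\cap X_3\subset Y$, we are done. So assume that $X_2\not\subset Y$ and $y\notin X_3$. Then $X_2\not\subset X_3$, and $x\notin X_3$ because $X_3=\wt X_3$. By Lemma \ref{KM}(c),
\begin{equation}\label{zero}
K_{21}(0+,w)=0,\qquad w\in Y\cup X_3.
\end{equation}
In a decomposition $x=x_2+g$ in $(X_2,X_1)$ we have $g\in X_2\cap X_1\subset X_3$. So \eqref{zero} gives $K_{23}(0+,x)=0$, and hence $K_{23}(0+,y)=0$. Thus $x$ and $y$ lie in the closure of $X_3$ in $X_2+X_3\subset X_0+X_3$, that is,
\[
K_{03}(0+,x)=K_{03}(0+,y)=0.
\]
By \eqref{zero}, $X_3$ lies in the closure of $X_1$ in $\Sigma(\oX)$, so also $K(0+,y)=0$. If $\phi_3(0+)$ were positive, \eqref{R} and \eqref{obs} would give $y\in X_3$. Hence $\phi_3(0+)=0$.

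Lemma \ref{lac} now provides lacunary sums $x^i$ for $x$ and $y^k$ for $y$. All of them belong to $X_2$, and $x^i\in Y$. By Lemma \ref{reit} with $\oA=(X_0,X_3)$,
\[
K_{23}(\cdot,y^k)\preceq K_{23}(\cdot,y)\preceq K_{23}(\cdot,x)\preceq\sum_iK_{23}(\cdot,x^i).
\]
By Corollary \ref{div}, it suffices to show that each $y^k$ belongs to $Y$.

\textit{Step 4.} Let $w=\sum e_n$ be one of the $y^k$, with parameters $s_n,c_n,\tau_n$. Put $\sigma_n=\sigma(s_n)$, $G=K_{03}(\cdot,x)$ and $H=\sum_iK_{21}(\cdot,x^i)$. Lemma \ref{holm}(c) for $w$ and Lemma \ref{holm}(b) for the $x^i$ give
\[
K_{21}(\sigma_n,w)\preceq H(\sigma_n)+G(\tau_n)/\phi_2(s_n).
\]
Also $c_n\preceq\phi_2(s_n)K_{21}(\sigma_n,w)$ by \eqref{lower}. In the spirit of the original argument of \cite{AC}, we divide the indices according to the dominant term. Let
\[
N=\{n:\ \phi_2(s_n)H(\sigma_n)\le G(\tau_n)\}.
\]
On $N$ we have $c_n\preceq G(\tau_n)$. By \eqref{sub}, $K_{03}(\cdot,w_N)\preceq G$, so $w_N\in Y$.

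For $n\notin N$ we have $K_{21}(\sigma_n,w)\preceq H(\sigma_n)$ and $c_n/s_n\preceq H(\sigma_n)/\sigma_n$. Fix $t>0$, and put $N_1=\{n\notin N:\sigma_n\le t\}$ and $N_2=\{n\notin N:\sigma_n>t\}$. If $N_1\ne\emptyset$ and $l=\min N_1$, then Lemma \ref{holm}(a) gives
\[
\|w_{N_1}\|_2\preceq K_{21}(\sigma_l,w)\preceq H(\sigma_l)\le H(t).
\]
By \eqref{sub}, $\|w_{N_2}\|_1\preceq H(t)/t$. Hence $K_{21}(\cdot,w-w_N)\preceq H$, and $w-w_N\in Y$ by Corollary \ref{div}. Thus $w\in Y$, and the theorem is proved.
\end{proof}

\begin{remark}
\textit{The criterion can fail for an interpolation space $X_2=X_3$ of a mutually closed Banach couple.} We use weighted spaces of Fourier coefficients, as in \cite{Jan}. Let $Z_a$ consist of the sequences $(e^{an}\hat\mu(n))_{n\in\mathbb Z}$, where $\mu$ is a complex measure on the circle, with the norm $\|\mu\|$. Put $X_0=Z_{-1}$, $X_1=Z_1$ and $X_2=X_3=Z_0$. Then $\Delta\subset l^1\subset Z_0\subset l^\infty\subset\Sigma(\oX)$. The unit ball of each $Z_a$ is closed under coordinatewise convergence. So the three spaces are relatively closed, and $Z_0\in\cR$.

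Let $T$ be a contraction on $Z_{\pm1}$, and let $x,c$ be finitely supported. Apply the three lines theorem to
\[
\zeta\mapsto\sum_nc_ne^{-\zeta n}\big(T(e^{\zeta k}x_k)_k\big)_n,\qquad|\operatorname{Re}\zeta|\le1.
\]
We get $|\sum c_n(Tx)_n|\le\|x\|_{Z_0}\sup_t|\sum c_ne^{-int}|$, that is, $\|Tx\|_{Z_0}\le\|x\|_{Z_0}$. This extends to all $x\in Z_0$, since the Fej\'er means of $x$ converge to $x$ in $\Sigma(\oX)$. Thus $Z_0\in Int(\oX)$.

Let $Y\subset Z_0$ correspond to the absolutely continuous measures. An element of $Z_0\cap Z_{\pm1}$ decays exponentially on one side, so it belongs to $Y$ by the F.~and M.~Riesz theorem. Hence $Y$ is the closure in $Z_0$ of each of these two intersections. In other words,
\[
Y=\{x\in Z_0:\lim_{t\to\infty}K_{03}(t,x)/t=0\}=\{x\in Z_0:K_{21}(0+,x)=0\}.
\]
So $Y\in\cR$, whereas $\KM(Z_0,Z_0)$ consists of $Z_0$ alone.
\end{remark}

\begin{remark}
\textit{The rank-one condition cannot be omitted.} On $\mathbb N\times\{0,1\}$, let $X_0,X_2,Y,X_3,X_1$ be the weighted $l^\infty$-spaces whose weights at $(n,i)$ are
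\[
1,\qquad n^ie^{n^2},\qquad e^{2n^2},\qquad n^ie^{3n^2},\qquad e^{4n^2}.
\]
In a couple $(l^\infty(v_0),l^\infty(v_1))$ one has $K(t,x)\cong\sup|x|\min(v_0,tv_1)$. Taking $t=v_0(\alpha)/v_1(\alpha)$, we see that $l^\infty(v)$ is $K$-monotone if $v(\alpha)/v(\beta)\le\max_{k=0,1}v_k(\alpha)/v_k(\beta)$ for all points $\alpha,\beta$. For our five weights, these ratios form a monotone sequence if $\alpha$ and $\beta$ have different first coordinates. Otherwise they have the form $1,\lambda,1,\lambda,1$. Hence $X_2,X_3,Y\in\cR$, and all the spaces are relatively closed. However, the vectors $n\delta_{(n,0)}$ and $\delta_{(n,1)}$ have the same $K_{23}$-functional, while the ratio of their norms in $Y$ is $n$. So \eqref{AC} fails.
\end{remark}

\section{Some applications}\label{Appl}

\subsection{Spaces with a function parameter.}
Let $\mu$ be a positive function on $(0,\infty)$ such that, for some $\delta>0$, $t^{-\delta}\mu(t)$ is nondecreasing and $t^{\delta-1}\mu(t)$ is nonincreasing. For $0<p\le\infty$, the space $\oX_{\mu,p}$ has the quasi-norm $\|(K(2^n,x)/\mu(2^n))_{n\in\mathbb Z}\|_{l^p}$. It is $K$-monotone and relatively closed. For such spaces the criterion can be made explicit.

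\begin{proposition}\label{param}
Let $\mu,\nu$ be as above, $0<p,q\le\infty$, and $\rho_n=\nu(2^n)/\mu(2^n)$. Formula \eqref{AC} holds with $X_2=\oX_{\mu,p}$ and $X_3=\oX_{\nu,q}$ for every quasi-Banach couple $\oX$ if and only if
\begin{equation}\label{growth}
\rho_k\preceq\lambda^{n-k}\rho_n,\qquad k\le n,
\end{equation}
with $\lambda=1$ when $p=q$, and with some $\lambda\in(0,1)$ when $p\ne q$.
\end{proposition}

\begin{proof}
We have to decide when \eqref{order} holds. Put $\xi_k=K(2^k,x)/\nu(2^k)$ and $T_n=\|(\xi_k)_{k\ge n}\|_{l^q}$, so that $\|x\|_2=\|(\rho_k\xi_k)\|_{l^p}$. We use the Holmstedt type formula
\begin{equation}\label{H}
K_{03}(\nu(2^n),x)\cong\nu(2^n)T_n,\qquad n\in\mathbb Z,
\end{equation}
where both sides are infinite if $x\notin X_0+X_3$. To check it, note that $T_n\preceq\|h\|_0/\nu(2^n)+\|x_3\|_3$ whenever $x=h+x_3$. Conversely, for $s=2^n$ we have $\|P_sx\|_0\le2\nu(s)T_n$ and $K(t,Q_sx)\preceq\min(K(t,x),tK(s,x)/s)$, whence $\|Q_sx\|_3\preceq T_n$.

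Assume \eqref{growth}. If $\lambda<1$, the discrete Hardy inequality gives $\|x\|_2\cong\|(\rho_nT_n)\|_{l^p}$. If $p=q$, replace $(\rho_n)$ by an equivalent nondecreasing sequence. Then
\[
\|x\|_2^p\cong\int_0^\infty\sup\{T_n^p:\rho_n^p>u\}\,du\qquad(\sup\emptyset=0),
\]
or $\|x\|_2\cong\sup_n\rho_nT_n$ for $p=\infty$. In each case \eqref{H} shows that $X_2\in\KM(X_0,X_3)$. The other half of \eqref{order} follows by symmetry.

Conversely, let \eqref{order} hold for $\oX=(l^\infty,l^\infty(2^{-k}))$ over $\mathbb Z$. Here $K(2^n,x)\cong\sup_k|x_k|\min(1,2^{n-k})$. So, for $x=(c_k\nu(2^k))$, we have $\|x\|_3\cong\|c\|_{l^q}$ and $\|x\|_2\cong\|\rho c\|_{l^p}$. Let $c$ be finitely supported and $\|c\|_{l^q}=1$. If $c$ is supported in $(-\infty,n]$, then $K_{03}(t,x)\preceq\min(\nu(2^n),t)$. If it is supported in $[n,\infty)$, the reverse estimate holds by \eqref{H}. Consequently,
\[
\|\rho c\|_{l^p}\preceq\|\rho d\|_{l^p}
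\]
for finitely supported unit vectors $c,d$ of $l^q$ with $\max\operatorname{supp}c\le\min\operatorname{supp}d$.

Coordinate vectors give \eqref{growth} with $\lambda=1$. If $p<q$, take $c$ constant on $[k,n]$ and $d=\delta_n$. If $p>q$, take $c=\delta_k$ and $d$ constant on $[k,n]$. In both cases $(n-k+1)^{|1/p-1/q|}\rho_k\preceq\rho_n$. So $\rho_k\le\rho_{k+L}/2$ for some $L$ and all $k$, and \eqref{growth} holds with $\lambda=2^{-1/L}$.
\end{proof}

For $p=q$, the quotient $\nu/\mu$ may thus increase arbitrarily slowly. For Lions-Peetre spaces $\oX_{\theta,p}$ and $\oX_{\eta,q}$, formula \eqref{AC} holds for all couples exactly when $\theta<\eta$ or $(\theta,p)=(\eta,q)$.

\subsection{The complex method.}
Let $\oX$ be a complex Banach couple, $0<\theta<\eta<1$, and suppose that the spaces $X_2=[X_0,X_1]_\theta$ and $X_3=[X_0,X_1]_\eta$ are different. They need not be $K$-monotone, but Theorem \ref{T1} applies to them. By the reiteration theorem for the complex method \cite{Cw},
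\[
X_2=[X_0,X_3]_{\theta/\eta},\qquad X_3=[X_2,X_1]_{(\eta-\theta)/(1-\theta)}.
\]
Corollary \ref{CM} therefore gives the following. If $(X_0,[X_0,X_1]_\eta)$ and $([X_0,X_1]_\theta,X_1)$ have the Calder\'on-Mityagin property, then so does $([X_0,X_1]_\theta,[X_0,X_1]_\eta)$, and its interpolation spaces are exactly the common interpolation spaces of the first two couples.

\end{document}
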